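\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf A complete stability criterion for a family of exact travelling waves of the hyperbolic convection-reaction-diffusion equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize {\bf Abstract.} We find necessary and sufficient conditions for the nonlinear stability, under localized perturbations, of the exact travelling waves studied by Vladimirov and M\k{a}czka. Every bounded non-constant member of the family is classified, including the degenerate and borderline ones. The result follows from a criterion for supersonic waves with an arbitrary polynomial source. Outside the degenerate and borderline cases, we also find the sharp decay exponent and the sharp exponential localization required of the perturbation.}

\section{Introduction}

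The interplay of transport, diffusion and a source is commonly modelled by the equation
\[
u_t+\mu uu_x-\kappa u_{xx}=f(u),
\]
whose travelling wave (TW) solutions have an extensive theory \cite{GK}. When the flux responds to the gradient with a delay \cite{JP}, one is led to its hyperbolic counterpart
\begin{equation}\label{GBE}
\alpha u_{tt}+u_t+\mu uu_x-\kappa u_{xx}=f(u).
\end{equation}
We take $\alpha,\mu,\kappa>0$ and $f$ a polynomial. Signals propagate with speed at most $c=\sqrt{\kappa/\alpha}$, and a wave $U(x-Vt)$ is called supersonic if $|V|>c$. For a cubic $f$ with roots $m_1,m_2,m_3$, Vladimirov and Kutafina \cite{VK} found a family of exact kink-like, soliton-like and periodic waves.

The stability of these waves in the supersonic regime was taken up by Vladimirov and M\k{a}czka. Theorem 2 of \cite{VM1} concerns the kink joining $m_1$ to $m_2$. It asserts stability for sufficiently large $m_3$, in the sense of a linearized eigenvalue problem on a bounded interval with Dirichlet conditions. The other solutions were left open. In \cite{VM2} the same authors showed that a constant state $m$ is spectrally stable if $f'(m)<0$ and $\mu|m|<c$, the latter being the subcharacteristic condition \cite{Wh}. They also showed that, for $0\le m_1<m_2<m_3$, the state ahead of an exact kink is always unstable, and concluded that these kinks cannot persist.

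Fronts of damped hyperbolic equations without convection are treated in \cite{GR,GJ,LMPS}; those fronts are subsonic. For first-order balance laws, stability is decided in \cite{DR} by signs at a few points of the profile. The work closest to ours in mechanism is that of Li, Hofstrand and Weinstein \cite{LHW}, on a different semilinear system. Their supersonic pulses outrun a growing disturbance, and so are stable in a weighted norm that discounts the region behind the pulse.

Here we study the nonlinear Cauchy problem for (\ref{GBE}) and control the perturbation on the whole line. Let $V>c$ and let the rear state $m=U(-\infty)$ be a simple zero of $f$. We prove that the wave is stable under localized perturbations if and only if
\[
f'(m)<0,\qquad \mu|m|\le c,
\]
whatever its shape and whatever the state ahead. The case of equality, where there is no spectral gap, is included. At a double zero the rear state no longer decides the matter: for $\mu|m|<c$, waves with an algebraic tail are stable and waves with an exponential tail are unstable.

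The paper is arranged as follows. Section 2 establishes the general criterion and determines how much localization is needed. In section 3 we classify the exact solutions and compare the outcome with \cite{VM1,VM2}. Section 4 collects the conclusions and the remaining questions.

\section{Stability analysis of the supersonic TW solutions to the equation (\ref{GBE})}

\subsection{Statement of the problem}

The change $(x,u)\to(-x,-u)$ preserves the form of (\ref{GBE}), so we assume $V>c$. Throughout section 2 we measure $t$, $x$, $u$ in the units $2\alpha$, $2\alpha c$, $c/\mu$. The equation becomes
\[
u_{tt}-u_{xx}+2u_t+2uu_x=g(u),\qquad g(u)=\frac{4\alpha\mu}{c}\,f\Big(\frac{cu}{\mu}\Big).
\]
Put $M=V/c>1$ and $z=x-Mt$. By a wave we mean a solution, bounded on $\mathbb R$, of
\begin{equation}\label{prof}
(M^2-1)U''=2(M-U)U'+g(U).
\end{equation}
When $U(-\infty)$ exists, we denote it by $a$ and put $\gamma=g''(a)/2$. In the original variables, $a=\mu m/c$ and $g'(a)=4\alpha f'(m)$.

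The perturbation $w=u-U(z)$ satisfies
\begin{equation}\label{pert}
\mathcal Lw:=w_{tt}-w_{xx}+2w_t+2(Uw)_x-g'(U)w=-(w^2)_x+G(U,w)w^2,
\end{equation}
where $G$ is a polynomial and $G(a,0)=\gamma$. We write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$, and set
\[
n[w]=\|w\|_{H^1}+\|w_t\|,\qquad N[w]=\|w\|_{H^2}+\|w_t\|_{H^1},\qquad N(t)=N[w](t).
\]

We use the standard local theory of semilinear wave equations. The problem (\ref{pert}) is locally well posed in $H^2\times H^1$, and supports spread with speed at most one. For each $T$, small data give $N(t)\le C_TN(0)$ on $[0,T]$. A solution continues as long as $\sup|w|$ stays bounded: the equation is linear in $w_t,w_x$, so these are then bounded by integration along characteristics, and $N$ by Gronwall's inequality. Energy estimates are derived for smooth solutions and extend by approximation.

\medskip
{\bf Definition.} The wave is {\it asymptotically stable} if for every $L$ there are $\delta,C>0$ with the following property. Each perturbation with initial support in $[-L,L]$ and $N(0)\le\delta$ is global, satisfies $N(t)\le CN(0)$, and has $w,w_x,w_t\to0$ uniformly on $\mathbb R$ as $t\to\infty$.

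The wave is {\it unstable} if there are $L,\varepsilon>0$ and perturbations, with initial support in $[-L,L]$ and $N(0)$ arbitrarily small, for which $\sup_x|w|$ exceeds $\varepsilon$ at some time.

\medskip
Since $M>1$, a localized perturbation lies in any prescribed half-line $z\le z_0$ after a finite time. This is the effect exploited in \cite{LHW}. Translating along the line $x=Mt$, we may therefore confine ourselves to perturbations supported in
\[
\Omega=\{(t,x):\ t\ge0,\ z_1-t\le x\le z_0+t\},
\]
where $z_1<z_0$ and $z_0$ is as negative as we please. Constants may depend on $z_0,z_1$. In $\Omega$ we have
\begin{equation}\label{cone}
z\le z_0-(M-1)t .
\end{equation}
So it is the rear tail of the profile that matters.

\medskip
{\bf Lemma 1.} The derivatives of a wave are bounded. If $U$ has a limit at either end, that limit is a zero of $g$, and the derivatives tend to zero there. Let $|a|\le1$. If $a$ is a simple zero, the tail is {\it exponential}: $U-a$ and its derivatives decay exponentially as $z\to-\infty$. If $a$ is a double zero, the tail is either exponential or {\it algebraic}, the latter meaning that
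\begin{equation}\label{alg}
U-a\sim\frac{2(M-a)}{\gamma z},\quad U'\sim-\frac{2(M-a)}{\gamma z^2},\quad
\frac{U''}{U'}\sim-\frac2z,\quad \Big(\frac{U''}{U'}\Big)'=O(z^{-2}).
\end{equation}

{\it Proof.} The function $Y=(M^2-1)U'+(U-M)^2$ satisfies $Y'=g(U)$. Each unit interval contains a point where $U'$ equals the increment of $U$ over that interval. Hence $Y$ and $U'$ are bounded. If $U$ has a limit, then so does $Y'$, and the latter limit is zero because $Y$ is bounded. The same argument then gives $U'\to0$. Higher derivatives are obtained from (\ref{prof}).

The exponents at the rest point $a$ solve $(M^2-1)k^2-2(M-a)k-g'(a)=0$. Since $M>a$, the rest point is hyperbolic when $g'(a)\ne0$, and convergence to it is exponential.

For a double zero, take a $C^3$ centre manifold $U'=h(U)$. It satisfies
\[
h(u)=-\frac{\gamma(u-a)^2}{2(M-a)}+O(|u-a|^3).
\]
The function $W=U'-h(U)$ solves
\[
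W'=\Big[\frac{2(M-U)}{M^2-1}-h'(U)\Big]W,
\]
so $W,W',W''$ decay exponentially at $-\infty$. For $d=U-a$ we have $d'=\beta(z)d+W$ with $\beta\to0$. Thus $d=E\,(C_0+\int_{-\infty}^zW/E)$, where $E=\exp\int\beta=e^{o(|z|)}$. If $C_0=0$, the tail is exponential. If $C_0\ne0$, then $W/h(U)\to0$, so $(1/d)'\to\gamma/(2(M-a))$. This and the identity $U''/U'=h'(U)+W'/U'$ give (\ref{alg}). $\square$

\subsection{Conditions of stability}

Put $D_\pm=\partial_t\pm\partial_x$ and
\[
\mathcal P[A,B,b]=D_+D_-+AD_++BD_-+b .
\]
The substitution $w=\psi(z)v$, with $\theta=\psi'/\psi$, turns (\ref{pert}) into
\begin{equation}\label{conj}
\begin{gathered}
\mathcal P[A,B,b]\,v=\psi\,\big[(G-2\theta)v^2-2vv_x\big],\\
A=1+U-(M+1)\theta,\qquad B=1-U-(M-1)\theta,\qquad b=\mathcal L\psi/\psi .
\end{gathered}
\end{equation}
The next estimate allows two of the three coefficients to vanish.

\medskip
{\bf Lemma 2.} Let $b\ge0$ be a constant. Let $A,B$ be bounded and nonnegative in $\Omega$, one of them with a positive lower bound. Suppose their first derivatives are bounded in $\Omega$ by a function $\chi(t)\in L^1(0,\infty)$. If $v$ is supported in $\Omega$ and $\mathcal P[A,B,b]v=F$, then
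\[
N[v](t)\le C\Big(N[v](0)+\int_0^t\|F\|_{H^1}\,d\tau\Big).
\]

{\it Proof.} By reflection in $x$ we may assume $\inf A>0$. Put $p=D_+v$, $q=D_-v$ and $r=q+Av$. Then $D_+r=-Bq-bv+F+vD_+A$, whence
\begin{equation}\label{ident}
\tfrac12D_+(r^2)+\tfrac12D_-\big[(AB+b)v^2\big]
=-Bq^2-Abv^2+rF+rvD_+A+\tfrac12v^2D_-(AB+b).
\end{equation}
Let $\bar n(t)=\sup_{[0,t]}n[v]$ and $I(t)=n[v](0)+\int_0^t\|F\|$. Integration of (\ref{ident}) gives
\[
\sup_{[0,t]}\|r\|^2\le C\Big(I\bar n+\int_0^t\chi\bar n^2\Big).
\]
The functions $v$ and $p$ solve the damped transport equations
\[
D_-v+Av=r,\qquad D_-p+Ap=-Br+(AB-b)v+F,
\]
so $\bar n\le C(I+\sup_{[0,t]}\|r\|)$. Consequently $\bar n^2\le CI^2+C\int_0^t\chi\bar n^2$, and Gronwall's inequality gives $\bar n\le CI$. It remains to apply this bound to $v_x$, which solves the same equation with the right side $F_x-A_xp-B_xq$. $\square$

\medskip
{\bf Proposition 1.} The wave is asymptotically stable in the following cases.
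\begin{enumerate}
\item[(a)] $|a|<1$ and $g'(a)<0$. Here $N(t)\le Ce^{-\omega t}N(0)$ for every
\[
0<\omega<\omega_*:=1-\sqrt{\max\{a^2,\ 1+g'(a)\}} .
\]
\item[(b)] $a$ is a double zero, the tail is algebraic, and either $|a|<1$, or $|a|=1$ and $0<a\gamma<1$. Here $N(t)\le C(1+t)^{-2}N(0)$.
\end{enumerate}

{\it Proof.} In each case we bring (\ref{pert}) to the form of Lemma 2, with $\|F\|_{H^1}\le\chi_1(t)N[v]$ and $\chi_1\in L^1$ as long as $N[v]\le1$. Gronwall's inequality and continuation then give $N[v](t)\le CN[v](0)$ for all $t$, provided the data are small.

(a) Put $w=e^{-\omega t}v$, and move the terms containing $U-a$ or $U'$ to the right side. This gives
\[
\mathcal P\big[1+a-\omega,\ 1-a-\omega,\ (1-\omega)^2-1-g'(a)\big]v=F .
\]
The three coefficients are positive. By Lemma 1 and (\ref{cone}) we can take $\chi_1=C(e^{-\sigma t}+e^{-\omega t})$ with some $\sigma>0$.

(b) We divide by the translation mode, a familiar device for monotone fronts. That is, we use (\ref{conj}) with $\psi=U'$, which has no zeros for $z\le z_0$. Since $\mathcal LU'=0$, we have $b=0$. Moreover $A\to1+a$ and $B\to1-a$ as $z\to-\infty$. If $|a|=1$, then by (\ref{alg}) the coefficient that tends to zero is asymptotic to
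\[
\frac{2(M-a)}{|z|}\Big(\frac1{a\gamma}-1\Big)>0 .
\]
By (\ref{cone}) and (\ref{alg}), the functions $A',B',\psi,\psi',\psi''$ are $O((1+t)^{-2})$ in $\Omega$. So Lemma 2 applies with $\chi=\chi_1=C(1+t)^{-2}$. Finally, $N[v](0)\le CN[w](0)$ and $N[w]\le C(1+t)^{-2}N[v]$. $\square$

\medskip
When $|a|=1$ and $g'(a)<0$, the damping rate of short waves tends to zero in one of the two directions. We then need an energy adapted to the nonlinear terms.

\medskip
{\bf Proposition 2.} If $|a|=1$ and $g'(a)<0$, the wave is asymptotically stable.

\medskip
{\it Proof.} Put $b=-g'(a)$, and consider a time interval on which $N$ is small. By Lemma 1 and (\ref{cone}),
\begin{equation}\label{crit}
\mathcal P[1+a,1-a,b]w=-2ww_x+G_1(w)w^2+F,\qquad\|F\|_{H^1}\le Ce^{-\sigma t}N,
\end{equation}
with a polynomial $G_1$ and $\sigma>0$. The change $w(t,x)\to-w(t,-x)$ preserves this form and reverses the sign of $a$, so we take $a=1$. Put
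\[
p=D_+w,\qquad r=D_-w+2w+\tfrac12w^2,\qquad Q=\|w\|_{H^1}^2+\|p\|_{H^1}^2 .
\]
We may assume $|r|\le b/2$. Since $2w_x=p-D_-w$, equation (\ref{crit}) gives
\[
D_+r=-(b-r)w+H,\qquad D_-w=r-2w-\tfrac12w^2,
\]
where $H=(G_1-2-w/2)w^2+F$. Note that $\|H\|_{H^1}\le C(Q+e^{-\sigma t}N)$. We write $\mathcal R=NQ+e^{-\sigma t}N^2$ for the size of the admissible errors.

The first functional is
\[
E_0=\int\Big[\Phi(r)+\frac{w^2}2\Big]dx,\qquad\Phi(r)=\int_0^r\frac{s\,ds}{b-s}.
\]
The terms $\pm rw$ in its derivative cancel, so $E_0'=-2\|w\|^2+O(\mathcal R)$.

Next let $\xi=r_x/(b-r)=-\partial_x\ln(b-r)$. Then
\[
D_+\xi=-w_x+\Big(\frac H{b-r}\Big)_x,\qquad D_-w_x=(b-r)\xi-(2+w)w_x .
\]
Put $E_1=\frac12\int[\xi^2+w_x^2/(b-r)]\,dx$. The terms $\pm\xi w_x$ in its derivative cancel. Using $D_-r=D_+r-2r_x$ and $\sup|D_+r|\le CN$, we get
\[
E_1'=-\frac2b\|w_x\|^2-\int\frac{w_x^2r_x}{(b-r)^2}\,dx+O(\mathcal R).
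\]
To estimate the integral, write $2w_x=y-r$, where $y=p+2w+w^2/2$. Then $\|y\|_{H^1}+\|r\|\le CQ^{1/2}$. The expression $r^2r_x/(b-r)^2$ is an exact derivative and integrates to zero. Hence
\[
\Big|\int\frac{w_x^2r_x}{(b-r)^2}\,dx\Big|=\frac14\Big|\int\frac{y(y-2r)r_x}{(b-r)^2}\,dx\Big|
\le C\sup|y|\,(\|y\|+\|r\|)\,\|r_x\|\le CNQ .
\]

Finally, $D_-p+2p=-bw-2ww_x+G_1w^2+F$ and $\|ww_x\|_{H^1}\le CN\|w\|_{H^1}$. So $E_2=\frac12\|p\|_{H^1}^2$ satisfies
\[
E_2'\le-\|p\|_{H^1}^2+C\|w\|_{H^1}^2+C\mathcal R .
\]

Fix a small $\epsilon>0$ and put $E=E_0+E_1+\epsilon E_2$. This functional is comparable to $\|w\|_{H^1}^2+\|r\|_{H^1}^2+\|p\|_{H^1}^2$, and hence to $N^2$. While $N$ is small,
\[
E'\le-C^{-1}Q+Ce^{-\sigma t}E .
\]
By continuation, small data give a global solution with $N(t)\le CN(0)$ and $\int_0^\infty Q\,dt<\infty$. The function $\|w\|_{H^1}^2+\|p\|^2$ is integrable and has a bounded derivative, so it tends to zero. Interpolation with the bound on $N$ shows that $w$, $w_x$ and $w_t=p-w_x$ tend to zero uniformly. $\square$

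\subsection{Conditions of instability}

We test (\ref{pert}) against positive solutions of the adjoint equation
\begin{equation}\label{adj}
\phi_{tt}-\phi_{xx}-2\phi_t-2U\phi_x-g'(U)\phi=0 .
\end{equation}
This method comes from blow-up theory; see \cite{YZ}, and \cite{Es} for a related argument for the hyperbolic Burgers equation with large data.

\medskip
{\bf Lemma 3.} Let $\phi>0$ solve (\ref{adj}) in $\Omega$. Suppose that, for some $s=\pm1$ and $\varepsilon,C>0$,
\begin{equation}\label{sign}
|\phi_t|\le C\phi,\qquad s\big(\phi_x+G(U,w)\phi\big)\ge\phi/C\qquad\mbox{in $\Omega$, for }|w|\le\varepsilon .
\end{equation}
Let $P_j$ be the integral of $\phi$ over $\Omega_j=\Omega\cap\{j\le t\le j+1\}$. Take $w(0)=0$ and any smooth $w_t(0)\not\equiv0$ supported in $[z_1,z_0]$ with $sw_t(0)\ge0$. If $\sum_j1/P_j=\infty$, then $\sup_x|w|$ exceeds $\varepsilon$ at some time. In particular, the wave is unstable.

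\medskip
{\it Proof.} Otherwise $w$ is global and $|w|\le\varepsilon$. Put $J=s\int(\phi w_t-\phi_tw+2\phi w)\,dx$. Then $J(0)>0$, and (\ref{pert}), (\ref{adj}) give
\[
J'=s\int(\phi_x+G\phi)w^2dx\ge C^{-1}\int\phi w^2dx .
\]
Thus $J$ is nondecreasing. Multiply the identity
\[
sJ=\frac d{dt}\int\phi w\,dx+2\int(\phi-\phi_t)w\,dx
\]
by $6(t-j)(j+1-t)$ and integrate by parts over $[j,j+1]$. With $J_j=J(j)$, we obtain
\begin{equation}\label{low}
0<J_0\le J_j\le C\iint_{\Omega_j}\phi|w|\le CP_j\sup_{\Omega_j}|w| .
\end{equation}
The Cauchy--Schwarz inequality also gives $J_j^2\le CP_j(J_{j+1}-J_j)$. Therefore
\[
\frac1{J_j}-\frac1{J_{j+1}}\ge\frac1{CP_j+J_j}\ge\frac1{C'P_j}.
\]
Summation yields $\sum1/P_j\le C'/J_0$, a contradiction. $\square$

\medskip
{\bf Proposition 3.} The wave is unstable in the following cases:
\begin{enumerate}
\item[(a)] $\limsup_{R\to\infty}\big|R^{-1}\int_{-R}^0U\,dz\big|>1$, whether or not $U(-\infty)$ exists;
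\item[(b)] $|a|=1$, $a$ is a double zero, the tail is algebraic and $a\gamma<0$;
\item[(c)] $|a|\le1$ and $g'(a)>0$;
\item[(d)] $|a|\le1$, $a$ is a double zero and the tail is exponential.
\end{enumerate}

{\it Proof.} For (a) and (b) we look for $\phi=\exp\big[K(sx-t)+\int_{z_0}^z\rho\big]$ with $K$ large. Equation (\ref{adj}) becomes
\begin{equation}\label{ric}
(M^2-1)(\rho'+\rho^2)+2(M-U)\rho-g'(U)=-2K(M-s)(\rho-\rho_0),
\end{equation}
where $\rho_0=(sU-1)/(M-s)$. Let $\zeta$ be a positive bounded function on $(-\infty,z_0]$ with
\begin{equation}\label{band}
|\rho_0|+|\rho_0'|+|g'(U)|+|\zeta'|\le C\zeta .
\end{equation}
On the curves $\rho=\rho_0\pm\zeta$, equation (\ref{ric}) gives
\[
(M^2-1)(\rho-\rho_0\mp\zeta)'=\mp2K(M-s)\zeta+O(\zeta),
\]
with a remainder independent of $K$. For large $K$, a solution therefore cannot leave the band $|\rho-\rho_0|\le\zeta$ as $z$ increases. Start solutions in the band at points tending to $-\infty$ and pass to a convergent subsequence. The limit is a solution lying in the band on all of $(-\infty,z_0]$.

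We have $\phi_x/\phi=sK+\rho$ and $\phi_t/\phi=-K-M\rho$. Given $\varepsilon$, we can thus take $K$ so large that (\ref{sign}) holds and $s\phi_x\ge\phi$. The integral of $\phi$ over a time section of $\Omega$ is then at most the value of $\phi$ on the edge $x=\mathrm{const}+st$. Hence
\begin{equation}\label{Pj}
P_j\le C\exp\Big[-\int_{z_0-(M-s)j}^{z_0}(\rho_0-\zeta)\,dz\Big].
\end{equation}
In case (a), choose $s$ with $\limsup R^{-1}\int_{-R}^0sU\,dz>1$, and let $\zeta$ be a small constant. In case (b), choose $s=a$. Then $\rho_0\sim2/|\gamma z|$, and $\zeta=\rho_0/2$ satisfies (\ref{band}) by (\ref{alg}). In both cases $\liminf P_j=0$, and Lemma 3 applies.

For (c) and (d) we take a small real $k$ and put
\begin{equation}\label{lf}
\phi=e^{kx-\lambda t}y(z),\qquad\lambda=-1+\sqrt{1+g'(a)+2ak+k^2}.
\end{equation}
Equation (\ref{adj}) becomes
\[
(M^2-1)y''+2(M+\lambda M-k-U)y'=\big[2k(U-a)+g'(U)-g'(a)\big]y .
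\]
The coefficients converge exponentially as $z\to-\infty$, and the one on the right tends to zero. By asymptotic integration \cite[Ch.~3]{CL}, there is a solution with $y\to1$ and $y'\to0$. If $k+\gamma\ne0$, then (\ref{sign}) holds with $s=\mathrm{sign}(k+\gamma)$, for small $\varepsilon$ and sufficiently negative $z_0$. Moreover,
\begin{equation}\label{Pj2}
P_j\le C(j+1)e^{(|k|-\lambda)j}.
\end{equation}
In case (c), take $k\ne-\gamma$ so small that $\lambda>|k|$. In case (d), take $k=\lambda=0$. In both cases $\sum1/P_j=\infty$. $\square$

\medskip
Case (d) is an instability of the type discovered by Fujita \cite{Fu}. In Proposition 1(b) the algebraic tail suppresses it.

\medskip
{\bf Remark 1.} The exponent $\omega_*$ in Proposition 1(a) is sharp. Fix $\epsilon>0$. Estimate (\ref{Pj}), with $sa=|a|$ and a small constant $\zeta$, gives $P_j\le Ce^{(1-|a|+\epsilon)j}$. If $1+g'(a)>0$, then (\ref{lf}) and (\ref{Pj2}) give another test function, with $P_j\le Ce^{(1-\sqrt{1+g'(a)}+\epsilon)j}$. By (\ref{low}), there are arbitrarily small perturbations with $\sup_{\Omega_j}|w|\ge C^{-1}J_0e^{-(\omega_*+\epsilon)j}$ for all $j$.

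\medskip
Lemma 1 and Propositions 1--3 together give the general criterion.

\medskip
{\bf Theorem 1.} Let $U$ be a wave with $M>1$ and $U(-\infty)=a$. If $|a|>1$, it is unstable. If $|a|\le1$, the following holds.
\begin{enumerate}
\item If $a$ is a simple zero of $g$, the wave is asymptotically stable for $g'(a)<0$ and unstable for $g'(a)>0$.
\item If $a$ is a double zero and the tail is exponential, the wave is unstable.
\item If $a$ is a double zero and the tail is algebraic, the wave is asymptotically stable for $|a|<1$. For $|a|=1$ it is asymptotically stable when $0<a\gamma<1$, and unstable when $a\gamma<0$.
\end{enumerate}

\subsection{Perturbations without compact support}

Suppose now that $a_+=U(+\infty)$ also exists. For $\eta\ge0$ we measure perturbations by $N_\eta=N[(1+e^{\eta z})w]$. The weight is at least one everywhere, so the region behind the wave is fully counted.

Take $\psi=(1+e^{\eta z})^{-1}$ in (\ref{conj}). At $-\infty$ the coefficients $A,B,b$ tend to $1+a$, $1-a$, $-g'(a)$. At $+\infty$ they tend to
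\[
A_+=1+a_++(M+1)\eta,\qquad B_+=1-a_++(M-1)\eta,
\]
\[
b_+=(M^2-1)\eta^2+2(M-a_+)\eta-g'(a_+).
\]
Let $\eta_*$ be the least $\eta\ge0$ for which these three numbers are nonnegative. Since
\begin{equation}\label{db}
\partial_\eta b_+=(M-1)A_++(M+1)B_+,
\end{equation}
all three are positive for $\eta>\eta_*$. Stabilization by exponential weights goes back to Sattinger \cite{Sa}, and was applied to supersonic pulses in \cite{LHW}.

\medskip
{\bf Theorem 2.} Let $|a|<1$ and $g'(a)<0$. If $\eta>\eta_*$, every perturbation with $N_\eta(0)$ small is global, and $N_\eta(t)\le Ce^{-\omega t}N_\eta(0)$ for some $\omega>0$. If $0\le\eta<\eta_*$, the wave is Lyapunov unstable in the norm $N_\eta$.

\medskip
{\it Proof.} Denote the right side of (\ref{conj}) by $F$. For $N[v]\le1$ we have $\|F\|_{H^1}\le CN[v]^2$.

Let $\eta>\eta_*$. Modify $A,B,b$ on a bounded interval to obtain smooth functions $\tilde A,\tilde B,\tilde b$ with positive lower bounds. Put
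\[
e_+=(D_-v+\tilde Av)^2+(\tilde A\tilde B+\tilde b)v^2,\qquad
e_-=(D_+v+\tilde Bv)^2+(\tilde A\tilde B+\tilde b)v^2 .
\]
Identity (\ref{ident}) holds for variable $b$ as well. We add it to its mirror image. Since the derivatives of the coefficients vanish at infinity, there are $\omega_1,R,C_1>0$ such that
\[
D_+e_++D_-e_-\le\big(-\omega_1+C_1\mathbf 1_{[-R,R]}(z)\big)(e_++e_-)+CF^2 .
\]
The bounded function $Z=\exp\big[\frac{C_1}{M-1}\int_{-\infty}^z\mathbf 1_{[-R,R]}\big]$ satisfies $D_\pm Z\le-C_1\mathbf 1_{[-R,R]}Z$. So $E[v]=\int Z(e_++e_-)\,dx$ is comparable to $n[v]^2$, and
\[
E[v]'\le-\omega_1E[v]+C\|F\|^2 .
\]
Differentiating (\ref{conj}) in $x$, we get in the same way
\[
E[v_x]'\le-\omega_1E[v_x]+CE[v]+C\|F_x\|^2 .
\]
For small $\epsilon>0$, the sum $E=E[v]+\epsilon E[v_x]$ is comparable to $N_\eta^2$ and obeys $E'\le-\frac12\omega_1E+CE^2$. This proves the first assertion.

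Let $0\le\eta<\eta_*$, so that one of $A_+,B_+,b_+$ is negative. The limiting linear equation at $+\infty$ has the solutions $e^{\lambda t+ikx}$, $k\in\mathbb R$, where
\[
(\lambda+ik+B_+)(\lambda-ik+A_+)=A_+B_+-b_+ .
\]
If $b_+<0$, there is a positive root at $k=0$. As $k\to\infty$, the real parts of the roots tend to $-A_+$ and $-B_+$. So in every case some mode has $\mathrm{Re}\,\lambda>0$.

In the variables $(t,z)$ the equation is autonomous. Cutting this mode off on ever longer intervals receding to $+\infty$ shows that $\lambda+ikM$ is an approximate eigenvalue of the linearized generator in $H^2\times H^1$. Hence the time-one map has the form $y\mapsto\Lambda y+O(\|y\|^2_{H^2\times H^1})$, where $\Lambda$ is bounded and has spectral radius greater than one. For a continuous map of this form on a Banach space, the origin is an unstable fixed point \cite[Theorem 5.1.5]{He}. $\square$

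\section{Stability analysis of the exact solutions}

\subsection{Classification of the solutions}

We return to the original variables. Put $S=m_1+m_2+m_3$ and $\Delta=\alpha V^2-\kappa>0$. The constraints imposed in \cite{VM1} are
\begin{equation}\label{constr}
f(u)=-\Delta(u-m_1)(u-m_2)(u-m_3),\qquad\mu=3\Delta,\qquad V=\Delta S .
\end{equation}
As before we take $V>c$, so $S>0$. The substitution $U=\Psi'/\Psi$ of \cite{VK} reduces the TW equation to
\begin{equation}\label{lin}
(\partial_z-m_1)(\partial_z-m_2)(\partial_z-m_3)\Psi=0,\qquad z=x-Vt .
\end{equation}
The bounded waves correspond to the real solutions $\Psi$ without zeros. They include the bounded members of all four families in \cite[Theorem 1]{VM1}. When the roots are real, we order them as $m_1\le m_2\le m_3$, with no condition on the sign of $m_1$ or $m_2$.

\medskip
{\bf Lemma 4.} For real roots, $\mu|m_1|\le c$ is equivalent to
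\begin{equation}\label{main}
(m_1+m_2+m_3)^2\ \ge\ 9m_1^2+\frac{3|m_1|}{\sqrt{\alpha\kappa}},
\end{equation}
and equality holds in one exactly when it holds in the other.

\medskip
{\it Proof.} For $m_1=0$ both inequalities are strict. Let $m_1\ne0$. By (\ref{constr}), $\Delta$ is the only positive root of $\alpha S^2X^2-X-\kappa$. So $\Delta\le c/(3|m_1|)$ if and only if this polynomial is nonnegative at $X=c/(3|m_1|)$, and that is (\ref{main}). $\square$

\medskip
We can now state the main result.

\medskip
{\bf Theorem 3.} Assume (\ref{constr}), and let $U=\Psi'/\Psi$ be a bounded non-constant wave. It is asymptotically stable if the roots are real, $U(-\infty)=m_1$, inequality (\ref{main}) holds, and one of the following is true:
\begin{enumerate}
\item $m_1<m_2$;
\item $m_1=m_2$, the function $\Psi$ contains the term $ze^{m_1z}$, and (\ref{main}) is strict in case $m_1<0$.
\end{enumerate}
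In all other cases it is unstable.

\medskip
{\it Proof.} Suppose first that two roots are not real. As $U$ is non-constant, $\Psi$ contains an oscillating term. As $\Psi$ has no zeros, this term cannot dominate at either end, so all three roots have real part $S/3$. Then $U$ is periodic with mean $S/3$. Since $\mu S/3=V>c$, Proposition 3(a) gives instability.

Now let the roots be real. The limit $m=U(-\infty)$ is the least exponent present in $\Psi$, and we apply Theorem 1 with $a=\mu m/c$. If $m=m_3$, then $\mu m\ge\Delta S=V>c$, and the wave is unstable. This includes the triple root, for which (\ref{main}) fails. If $m_1<m=m_2<m_3$, then $f'(m)>0$, and the wave is again unstable.

There remains $m=m_1<m_3$. By Lemma 4, the wave is unstable when (\ref{main}) fails, so assume that it holds. If $m_1<m_2$, then $f'(m_1)<0$, and the wave is asymptotically stable.

If $m_1=m_2$, then $\Psi=(C_1+C_2z)e^{m_1z}+C_3e^{m_3z}$, and the tail is algebraic exactly when $C_2\ne0$. From $f''(u)=2(V-\mu u)$ we find
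\[
\gamma=\frac{4(M-a)}{3(M^2-1)}>0 .
\]
For $a=1$ this gives $0<a\gamma=4/(3(M+1))<1$. For $a=-1$ it gives $a\gamma<0$. Parts 2 and 3 of Theorem 1 therefore decide every remaining case, with the stated outcome. $\square$

\medskip
Case 2 does occur: one may take $\Psi=e^{m_3z}-(m_3-m_1)ze^{m_1z}$, which is positive.

\medskip
{\bf Corollary.} In case 1, let (\ref{main}) be strict, and put $m_+=U(+\infty)$. In the original units, the sharp decay exponent for compactly supported perturbations and the threshold of Theorem 2 are
\[
\omega_*=\frac1{2\alpha}\Big(1-\sqrt{\max\big\{\mu^2m_1^2/c^2,\ 1-4\alpha\Delta(m_2-m_1)(m_3-m_1)\big\}}\Big),
\]
\[
\eta_*=\max\Big\{m_+-m_1,\ \frac{\mu m_+-c}{2\alpha c(V-c)}\Big\}.
\]

{\it Proof.} The first formula is Proposition 1(a) with Remark 1. For the second, note that $m_+>m_1$, so $A_+>0$ for all $\eta\ge0$. The condition $B_+\ge0$ gives the second entry of the maximum. The number $b_+$ is a positive multiple of $\Delta\eta^2+(V-\mu m_+)\eta-f'(m_+)$. The roots of this polynomial are the differences between $m_+$ and the other two $m_j$. By (\ref{db}), where $A_+,B_+\ge0$ the condition $b_+\ge0$ means that $\eta$ is at least the larger root, which is $m_+-m_1$. $\square$

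\medskip
{\bf Remark 2.} The smallness of the perturbation cannot be dropped. Take a solution $\tilde\Psi$ of (\ref{lin}) that vanishes at $z=0$ and nowhere in $(0,\ell]$, and let $0<T<\ell/(V+c)$. Choose smooth data equal to those of $\tilde\Psi'/\tilde\Psi$ on $[(V-c)T,(V+c)T]$, and to those of $U$ outside a larger interval. By finite speed of propagation, the solution equals $\tilde\Psi'/\tilde\Psi$ in the backward cone of the point $(T,VT)$ for as long as it exists. So it blows up no later than $T$.

\subsection{Comparison with the earlier results}

Theorem 2 of \cite{VM1} requires, among other things, $\kappa>\alpha\mu Vm_2$. For a kink with $0\le m_1<m_2$ this implies $\mu m_1<c^2/V<c$. Every kink covered there is thus nonlinearly and exponentially stable under localized perturbations. The true range is wider. For $\alpha=\kappa=1$, $m_1=0.5$ and $m_2=1.5$, the bound quoted in \cite{VM1} is approximately $m_3>4.4$, whereas (\ref{main}) holds for every $m_3\ge m_2$.

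The instability found in \cite{VM2} corresponds to $\eta=0$. Since $\eta_*>0$, it agrees with Theorem 2 above. It disappears as soon as $\eta>\eta_*$, which reconciles the conclusions of the two papers.

Theorem 3 also decides the examples that \cite{VM1} examined only numerically, all with $\alpha=\kappa=1$. The kinks with roots $(1,2,3)$ and $(0.25,1,1)$ are asymptotically stable. The N-shaped wave with a triple root is unstable.

The kink with roots $(0.5,1.5,5)$ and $m_+=5$ is asymptotically stable as well, although it broke down in the computations of \cite{VM1,VM2}. According to \cite{VM2}, the breakdown starts at the far end, and the kink with roots $(1,2,3)$ shows the same tendency. A plausible explanation, which we have not tested, is that computational errors are not localized. For the roots $(0.5,1.5,5)$ the Corollary gives $\eta_*\approx8.8$ when $m_+=5$, against $\eta_*=1$ when $m_+=1.5$.

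\section{Summary}

Every bounded non-constant wave of the supersonic family (\ref{constr})--(\ref{lin}) has been shown to be either asymptotically stable or unstable under small localized perturbations. For distinct real roots, stability holds exactly when the rear state is the least root and (\ref{main}) is satisfied. The underlying criterion applies to any polynomial source and requires no monotonicity of the profile.

For a general source, Theorem 1 leaves open rear states with $|a|\le1$ of multiplicity three or more, and double zeros with an algebraic tail, $|a|=1$ and $a\gamma\ge1$. Neither occurs in the exact family. We have also not treated the critical weight $\eta=\eta_*$, or subsonic waves, which do not leave their perturbations behind.

\end{document}
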